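\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, enumerate, tikz, hyperref}
\usepackage[text={6.5in,9in},centering,letterpaper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\gl{\mathfrak{gl}}
\def\del{\partial}
\def\KhRN{\operatorname{KhR}_N}
\def\cKhR{\underline{\operatorname{KhR}}_{N,\alpha}}
\def\Sz{\mathcal{S}_0^N}
\def\V{\mathcal{V}}
\def\Rel{\mathcal{R}}
\def\ev{\operatorname{ev}}
\def\re{\operatorname{Re}}
\def\inte{\operatorname{int}}
\def\tPhi{\widetilde{\Phi}}

\begin{document}

\title{Skein lasagna modules of $2$-handlebodies via two cocores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manolescu and Neithalath identified the skein lasagna module of a $2$-handlebody with the cabled Khovanov-Rozansky homology of its attaching link. Their proof follows a surface through a generic isotopy and analyzes its tangencies with the cocores. We give a simpler proof, in which the handlebody is covered by two $4$-balls and only a stationary surface has to be examined.
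\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kh} and its generalizations \cite{KhR} assign groups to links and homomorphisms to the surfaces between them. Morrison, Walker and Wedrich \cite{MWW} turned this structure into an invariant of smooth oriented $4$-manifolds, the \emph{skein lasagna module}. It is spanned by decorated surfaces, called lasagna fillings, subject to relations that take place in $4$-balls. The invariant is sensitive to smooth structures: Ren and Willis \cite{RW} used it to detect exotic pairs of compact $4$-manifolds.

Their calculation starts from the following formula of Manolescu and Neithalath. The group on the left is assembled from the homologies of all the cables of a link, and is recalled in Section~\ref{sec:cabled}.

\begin{theorem}[{\cite[Theorem 1.1]{MN}}]\label{thm:main}
Let $K\subset S^3$ be a framed oriented link with $n$ components, and let $W$ be $B^4$ with $2$-handles attached along $K$. For all $N\geq 1$ and $\alpha\in H_2(W;\Z)\cong\Z^n$, capping the cables of $K$ with parallel copies of the cores induces an isomorphism of bigraded Abelian groups
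$$\Phi:\cKhR(K)\xrightarrow{\ \cong\ }\Sz(W;\emptyset,\alpha).$$
\end{theorem}

The proof in \cite{MN} first checks the cabling relations by constructing equivalences between fillings. It then defines an inverse by cutting a filling along the cocores. To see that the inverse is well defined, it puts a one-parameter family of surfaces in general position and analyzes the moments when intersections with the cocores appear or cancel. The formula was extended to $2$-handles attached to any $4$-manifold in \cite{MWW2}. Martin, Stelow and Wattal \cite[Section 5]{MSW} obtain it for general link homology theories from a gluing theorem, but refer to the argument of \cite{MN} for bijectivity.

Our purpose is to give a simpler proof. Removing the cocores from $W$ leaves a $4$-ball. Two parallel systems of cocores therefore give a cover of $W$ by two balls, and a filling can be evaluated in either one. The theorem follows from two observations.
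\begin{enumerate}
\item The differences between the two evaluations generate exactly the cabling relations (Proposition~\ref{prop:two}). This is read off from the tangle in which a fixed surface meets the wall between the cocores.
\item Every isotopy is a product of isotopies supported in one ball or the other (Lemma~\ref{lem:frag}). Each factor leaves one of the two evaluations unchanged.
\end{enumerate}
Thus no family of surfaces is put in general position, and no tangency of a moving surface is analyzed. The cabling relations need no separate verification, since (1) serves for both $\Phi$ and its inverse. All the choices made in cutting a filling, including those of framings, are removed by the single equation~\eqref{eq:key}.

The map $\Phi$, the idea of inverting it by cutting, and the cap and saddle in the local picture are those of \cite{MN}. The device of comparing two cuts by making both at once is borrowed from the proof of the connected sum formula in \cite[Section 7]{MN}. Observation (2) is the classical fragmentation lemma \cite{PS, Ban}. Blackwell, Krushkal and Luo \cite[Section 3.1]{BKL} apply that lemma to lasagna fillings, in order to isolate the singular moments of an isotopy relative to a separating hypersurface. Here it is used to avoid such moments altogether.

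\medskip
\textbf{Organization of the paper.} Sections~\ref{sec:slm} and~\ref{sec:cabled} recall the two sides of the formula, along with one standard fact about isotopies and one about tangles. In Section~\ref{sec:cut} we compare the evaluations obtained from two cocores. In Section~\ref{sec:2h} we deduce Theorem~\ref{thm:main}.

\section{Skein lasagna modules}\label{sec:slm}

\subsection{Conventions for Khovanov-Rozansky homology}
Manifolds are smooth and oriented. Links, tangles and surfaces also carry framings, that is, nowhere zero normal vector fields. We write $\KhRN$ for the $\gl_N$ link homology over $\Z$, graded as in \cite{MWW, MN}, and $\{l\}$ for an upward shift of the quantum grading by $l$.

By \cite{ETW, MWW}, the groups $\KhRN(L)$ are defined for links in any manifold diffeomorphic to $S^3$. They are functorial under diffeomorphisms, and under cobordisms in $S^3\times[0,1]$ taken up to isotopy rel boundary. For a split $0$-framed unknot $U$ we have
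$$\KhRN(L\sqcup U)\cong\KhRN(L)\otimes\bigl(\Z[X]/\langle X^N\rangle\bigr)\{1-N\},$$
and the cobordism $D$ that caps off $U$ acts by
\begin{equation}\label{eq:cap}
\KhRN(D)(v\otimes X^m)=\begin{cases} v & \text{if } m=N-1,\\ 0&\text{if } 0\leq m<N-1.\end{cases}
\end{equation}

\subsection{Definition}
A \emph{lasagna filling} $F$ of a compact $4$-manifold $W$, with boundary a link $L\subset\del W$, has three parts:
\begin{itemize}
\item finitely many disjoint \emph{input balls} $B_j\subset\inte W$;
\item a compact surface $\Sigma$, properly embedded in $W\setminus\bigcup_j\inte B_j$, with $\Sigma\cap\del W=L$;
\item a homogeneous label $v_j\in\KhRN(\Sigma\cap\del B_j)$ for each input ball.
\end{itemize}
Its bidegree is $\sum_j\deg v_j+(0,(1-N)\chi(\Sigma))$. When $W$ is a ball, the filling has an \emph{evaluation} in $\KhRN(L)$, constructed in \cite[Section 5]{MWW}.

The skein lasagna module $\Sz(W;L)$ is the Abelian group generated by the fillings, modulo
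\begin{enumerate}[(i)]
\item multilinearity in the labels;
\item isotopy rel $\del W$, which may move the input balls;
\item \emph{filling in} an input ball $B_j$, that is, replacing it by a filling of $B_j$ whose evaluation is $v_j$.
\end{enumerate}
We use the following basic properties of evaluation in a ball, from \cite[Section 5]{MWW}. It respects (i)--(iii) and is natural under diffeomorphisms. A filling that consists of one input ball and a cobordism $C$ evaluates to the image of the label under $\KhRN(C)$.

From now on the boundary link of $W$ is empty. The surface of a filling then defines a class in $H_2(W,\bigcup_jB_j;\Z)\cong H_2(W;\Z)$. The relations preserve this class, so $\Sz(W;\emptyset)$ is a direct sum of subgroups $\Sz(W;\emptyset,\alpha)$ indexed by $\alpha\in H_2(W;\Z)$.

\subsection{Isotopies}
By the isotopy extension theorem, we may take isotopies of fillings to be ambient, with compact support in $\inte W$. We use the same letter for an isotopy and for its final diffeomorphism. An isotopy \emph{avoids} a set if it is stationary on a neighborhood of that set.

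\begin{lemma}[\cite{PS, Ban}]\label{lem:frag}
Let $G_-$ and $G_+$ be disjoint compact subsets of $W$. Every isotopy is a finite product of isotopies, each of which avoids $G_-$ or avoids $G_+$.
\end{lemma}

\begin{proof}
Let $\xi$ be the time-dependent vector field generating the isotopy. Choose a smooth function $\lambda$ on $W$ equal to $0$ near $G_-$ and to $1$ near $G_+$. Since $\xi$ is bounded, we can divide time into finitely many intervals, over each of which the flow $f$ of $\xi$ and the flow $g$ of $\lambda\xi$ agree near $G_+$. Then $f=g\circ(g^{-1}f)$, where $g$ avoids $G_-$ and $g^{-1}f$ avoids $G_+$.
\end{proof}

\section{The cabled Khovanov-Rozansky homology}\label{sec:cabled}

\subsection{Definition}
Let $P=P_1\sqcup\dots\sqcup P_n$ be a union of $n$ copies of the unit disk in $\C$. The framing identifies a tubular neighborhood of $K$ with $S^1\times P$. For $k=(k^-,k^+)\in\N^n\times\N^n$, let $a_k\subset P$ be the configuration that has, in $P_i$, negative points at $-2^{-j}$ for $1\leq j\leq k_i^-$ and positive points at $2^{-j}$ for $1\leq j\leq k_i^+$. The cable of $K$ of type $k$ is
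$$K(k)=S^1\times a_k,$$
oriented according to the signs. Let $|k|$ be its number of components. The cables, and the two cobordisms below, have the \emph{blackboard framing}, given by the constant vector $\sqrt{-1}$ tangent to $P$.

Let $B_k$ be the group of braids in $[0,1]\times P$ from $a_k$ to itself that preserve signs. A braid $b\in B_k$ gives a cobordism $\Sigma_b=S^1\times b$ from $K(k)$ to itself. We put $\beta(b)=\KhRN(\Sigma_b)$.

Let $e_i\in\Z^n$ be the $i$th basis vector, and write $k+e_i$ for $(k^-+e_i,k^++e_i)$. The two new points of $a_{k+e_i}$ are the ends of a real segment $J\subset P_i$ that misses $a_k$. Let $U$ bound a small disk in the annulus $S^1\times J$. Stretching this disk around the annulus, until its two ends meet in a saddle, gives a cobordism
$$Z_i:K(k)\sqcup U\to K(k+e_i).$$
Equivalently, $Z_i$ consists of the cylinder on $K(k)$ and the annulus, pushed into $S^3\times[0,1]$ and punctured once. We put $\psi_i^{[m]}(v)=\KhRN(Z_i)(v\otimes X^m)$.

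\begin{definition}[{\cite[Section 3.1]{MN}}]
For $\alpha\in\Z^n$, the group $\cKhR(K)$ is the quotient of
$$\bigoplus_{k^+-k^-=\alpha}\KhRN(K(k))\{(1-N)|k|\}$$
by the relations
$$\beta(b)v\sim v,\qquad \psi_i^{[m]}(v)\sim0\ \text{ for } 0\leq m<N-1,\qquad \psi_i^{[N-1]}(v)\sim v,$$
where $v\in\KhRN(K(k))$, $b\in B_k$ and $1\leq i\leq n$.
\end{definition}

In \cite{MN} the summands are indexed by $r_i=\min(k_i^-,k_i^+)$, and the placement of the strands is left free. We have fixed one placement.

It is convenient to treat all $\alpha$ together. Let $\V$ be the direct sum above taken over all $k$. By \eqref{eq:cap}, we have $\bigoplus_\alpha\cKhR(K)=\V/\Rel$, where $\Rel$ is generated by the elements
\begin{equation}\label{eq:rel}
\beta(b)v-v\qquad\text{and}\qquad\KhRN(Z_i)(u)-\KhRN(D)(u),\quad u\in\KhRN(K(k)\sqcup U).
\end{equation}

\subsection{Elementary tangles}
We consider tangles in $[s,t]\times P$ that run from some $a_k$ to some $a_l$, and are straight and blackboard framed near their ends. A \emph{cup} from $a_k$ to $a_{k+e_i}$ consists of straight strands on $a_k$ and an arc in $[s,t]\times J$, on which the first coordinate has a single, nondegenerate critical point. A \emph{cap} is the reflection of a cup. Cups, caps and braids in $B_k$, all blackboard framed, are called \emph{elementary}.

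\begin{lemma}\label{lem:tangles}
Every tangle from $a_k$ to $a_l$ is isotopic rel ends to a product of elementary tangles.
\end{lemma}

\begin{proof}
First ignore the framing. Put the tangle in Morse position, and move each critical point to the prescribed place by inserting canceling pairs of braids on both sides of it. This gives a product of elementary tangles, whose framing is correct up to full twists. A twist of either sign on a strand is produced by the usual curl: braid the strand to the innermost position of its sign, add a cup, cross the strand with the new strand of the same sign, add a cap, and braid back.
\end{proof}

\section{Cutting along cocores}\label{sec:cut}

Let $\Delta\subset\C$ be the unit disk, and write
$$W=B^4\cup_{S^1\times P}(\Delta\times P).$$
For each real $t\in(-1,1)$, the set $G_t=\{t\}\times P$ is a system of cocores. Intersection numbers with its components identify $H_2(W;\Z)$ with $\Z^n$.

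For homogeneous $v\in\KhRN(K(k))$, let $F_v$ be the following filling. Its input ball is a slightly smaller copy of $B^4$, labeled by $v$. Its surface is a cylinder on $K(k)$, capped by the blackboard framed disks $\Delta\times a_k$. This filling has class $k^+-k^-$ and bidegree $\deg v+(0,(1-N)|k|)$. Hence
$$\tPhi:\V\to\Sz(W;\emptyset),\qquad \tPhi(v)=[F_v],$$
is a homomorphism that preserves the bigrading and the class $\alpha$.

\subsection{One cut}
For a smooth closed disk $E\subset\inte\Delta$, put
$$W(E)=W\setminus(\inte E\times P).$$
A product structure on the annulus $\Delta\setminus\inte E$ exhibits $W(E)$ as $B^4$ with a collar attached along $S^1\times P$. It thereby identifies $W(E)$ with $B^4$, and $\del E\times a_k$ with $K(k)$. The product structure is unique up to isotopy rel $\del\Delta$, because the inner circle is free to rotate, and such an isotopy preserves the links $\del E\times a_k$. So evaluations with this boundary are well-defined elements of $\KhRN(K(k))$. When we use $W(E)$ as an input ball, we first pull it slightly away from $\del W$.

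A filling $F$ is \emph{standard along $G_t$} if, for some $k$ and some disk $E$ centered at $t$, its input balls miss $E\times P$ and its surface meets $E\times P$ in the blackboard framed disks $E\times a_k$. In that case we let
$$\ev_t(F)\in\KhRN(K(k))\subset\V$$
be the evaluation of $F$ in the ball $W(E)$. Shrinking $E$ only adds a product cobordism, so the size of $E$ is irrelevant. For example, $\ev_t(F_v)=v$.

If the input balls of $F$ miss $G_t$, then an isotopy supported in any given neighborhood of $G_t$ makes $F$ standard along $G_t$. Indeed, make the surface transverse to $G_t$, slide the intersection points to some $a_k$, and flatten the small disks around them. The framings on these disks can then be made constant.

\begin{lemma}\label{lem:one}
Let $F$ be standard along $G_t$.
\begin{enumerate}[(a)]
\item The element $\ev_t(F)$ is multilinear in the labels. It is unchanged by filling in an input ball, and by isotopies that avoid $G_t$.
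\item We have $[F]=\tPhi(\ev_t(F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $E$, the operations in (a) take place inside $W(E)$, where evaluation respects them. For (b), let $v=\ev_t(F)$. The fillings $F$ and $F_v$ agree in $E\times P$, and both evaluate to $v$ in $W(E)$. Both are therefore obtained by filling in the input ball $W(E)$ of one and the same filling.
\end{proof}

\subsection{Two cuts}

\begin{proposition}\label{prop:two}
Let $-1<s<t<1$. The subgroup $\Rel\subset\V$ is generated by the differences
$$\ev_t(F)-\ev_s(F),$$
where $F$ ranges over the fillings that are standard along both $G_s$ and $G_t$.
\end{proposition}

\begin{proof}
Let $F$ be such a filling, with surface $\Sigma$. By Lemma~\ref{lem:one}(a), we are free to apply isotopies that avoid $G_s\cup G_t$. Shrink the input balls off the wall $[s,t]\times P$, and make $\Sigma$ transverse to the wall. The intersection is a tangle $T$, which by Lemma~\ref{lem:tangles} we may take to be a product of elementary ones. Straightening a tubular neighborhood of $T$ in $\Sigma$, we arrange that over a neighborhood of $[s,t]$ in $\Delta$ the filling consists only of
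$$\Sigma_T=\{(z,w)\in\Delta\times P\mid(\re z,w)\in T\},$$
with the blackboard framing. Here $T$ is continued by straight strands beyond its ends. Now $F$ is standard along $G_x$ at each level $x$ between two elementary factors. To prove that the difference lies in $\Rel$, we may therefore assume that $T$ is elementary.

Choose a thin solid ellipse $E$ in this neighborhood, with $[s,t]$ in its interior. Let $u\in\KhRN(L)$ be the evaluation of $F$ in $W(E)$, where $L=\Sigma_T\cap(\del E\times P)$. For $c\in\{s,t\}$, shrink $E$ towards $c$ by homotheties, as in Figure~\ref{fig:ellipse}. This shows that
$$\ev_c(F)=\KhRN(C_c)(u),$$
where $C_c$ is the cobordism with movie
\begin{equation}\label{eq:movie}
\{(z,w)\in\del E\times P\mid(h_\rho(z),w)\in T\},\qquad h_\rho(z)=c+\rho(\re z-c).
\end{equation}
The parameter $\rho$ decreases from $1$ to $0$, and the movie is stationary for small $\rho$.

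\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \shift/\cen in {0/-1.5, 6/1.5}{
 \begin{scope}[xshift=\shift cm]
  \begin{scope}
   \clip (0,0) ellipse [x radius=2.3, y radius=1.1];
   \fill[gray!25] (0,-1.2) rectangle (2.4,1.2);
  \end{scope}
  \foreach \rad in {1, 0.7, 0.395}{
   \draw ({\cen*(1-\rad)},0) ellipse [x radius={2.3*\rad}, y radius={1.1*\rad}];
  }
  \draw[dashed] (0,-1.3) -- (0,1.3) node[above] {\small $\re z=x_0$};
  \fill (-1.5,0) circle (1.3pt) node[right] {\small $s$};
  \fill (1.5,0) circle (1.3pt) node[left] {\small $t$};
 \end{scope}
}
\end{tikzpicture}
\caption{Shrinking $E$ towards $s$ and towards $t$. When $T$ is a cup, the surface has two extra sheets over the shaded region, joined along the dashed line. The left picture gives the cap $D$, and the right picture gives the saddle $Z_i$.}
\label{fig:ellipse}
\end{figure}

Suppose that $T$ is a braid $b$. Then any smooth family of real functions on $\del E$ defines an isotopy of links by the first formula in \eqref{eq:movie}. The constant functions, increasing from $s$ to $t$, give $\Sigma_b$. Thus $C_t$ and $\Sigma_b\circ C_s$ come from two families that both start at $\re z$ and end at the constant $t$. Linear interpolation between these families is an isotopy rel boundary between the two cobordisms. Hence
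\begin{equation}\label{eq:braid}
\ev_t(F)-\ev_s(F)=\beta(b)v-v,\qquad v=\KhRN(C_s)(u).
\end{equation}

Suppose that $T$ is a cup from $a_k$ to $a_{k+e_i}$, with its critical point at level $x_0\in(s,t)$. The straight strands contribute $K(k)$ to every frame of the movie. The remaining arc contributes a curve in the annulus $\del E\times J$, lying over
$$A_\rho=\{z\in\del E\mid h_\rho(z)\geq x_0\}.$$
This curve has two points over each $z$ with $h_\rho(z)>x_0$, and one point where equality holds. The set $A_1$ is a proper arc of $\del E$, so $L=K(k)\sqcup U$. For $c=s$, the arc $A_\rho$ shrinks to a point and disappears, so $C_s=D$. For $c=t$, it grows until its ends meet and it covers the whole circle, so $C_t=Z_i$. Hence
\begin{equation}\label{eq:cup}
\ev_t(F)-\ev_s(F)=\KhRN(Z_i)(u)-\KhRN(D)(u).
\end{equation}
For a cap, the roles of $s$ and $t$ are exchanged. In all cases the difference lies in $\Rel$.

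Conversely, every elementary $T$ and every homogeneous $u\in\KhRN(L)$ occur: take the filling with input ball $W(E)$, label $u$, and surface $\Sigma_T\cap(E\times P)$. In the braid case $\KhRN(C_s)$ is invertible, since $C_s$ is the trace of an isotopy. Therefore \eqref{eq:braid} and \eqref{eq:cup} yield all the generators \eqref{eq:rel}.
\end{proof}

\section{2-Handlebodies}\label{sec:2h}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $G_\pm$ and $\ev_\pm$ for $G_t$ and $\ev_t$ at $t=\pm\frac12$. If $F$ is standard along both $G_-$ and $G_+$, then $\tPhi$ sends both $\ev_-(F)$ and $\ev_+(F)$ to $[F]$, by Lemma~\ref{lem:one}(b). By Proposition~\ref{prop:two}, it therefore descends to a map
$$\Phi:\V/\Rel\to\Sz(W;\emptyset).$$
This map preserves the bigrading and the class $\alpha$, so it remains to construct an inverse.

Call a filling \emph{clear} if its input balls miss $G_-\cup G_+$. Given a clear filling $F$, choose isotopies $\varphi_\pm$, supported in the parts of the handles where $\pm\re z>0$, such that $\varphi_\pm F$ is standard along $G_\pm$. The two isotopies commute, and $\varphi_-\varphi_+F$ is standard along both systems of cocores. By Lemma~\ref{lem:one}(a) and Proposition~\ref{prop:two}, we have
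\begin{equation}\label{eq:key}
\ev_-(\varphi_-F)=\ev_-(\varphi_-\varphi_+F)=\ev_+(\varphi_-\varphi_+F)=\ev_+(\varphi_+F)\qquad\text{in }\V/\Rel.
\end{equation}
The first term does not involve $\varphi_+$, and the last does not involve $\varphi_-$. So the common value depends only on $F$. We denote it by $\Psi(F)$. It is multilinear in the labels, and it has the following property.
\begin{itemize}
\item[$(*)$] Two clear fillings have the same value of $\Psi$ if they differ by filling in an input ball, or by an isotopy that avoids one of $G_-$, $G_+$.
\end{itemize}
Indeed, by symmetry we may suppose that the move takes place away from $G_-$. Choose $\varphi_-$ supported so close to $G_-$ that it commutes with the move, and apply Lemma~\ref{lem:one}(a) to the first term of \eqref{eq:key}.

Now let $\theta$ be any isotopy such that $F$ and $\theta F$ are clear. By Lemma~\ref{lem:frag}, we can write $\theta=\theta_p\cdots\theta_1$, where each factor avoids $G_-$ or $G_+$. The sets $(\theta_j\cdots\theta_1)^{-1}(G_-\cup G_+)$, for $0\leq j\leq p$, form a finite union of compact surfaces. Inside each input ball of $F$, choose a small round ball that misses this union. Fill in each input ball with a product cobordism to the small ball, carrying the label along, and call the result $F'$. All the fillings $\theta_j\cdots\theta_1F'$ are clear, so $(*)$ gives
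$$\Psi(F)=\Psi(F')=\Psi(\theta_1F')=\dots=\Psi(\theta F')=\Psi(\theta F).$$

Every filling is isotopic to a clear one, by shrinking its input balls towards points off the cocores. Hence $\Psi$ extends uniquely to an isotopy invariant of all fillings, which is still multilinear. An isotopy that makes $F$ clear also clears any filling obtained from $F$ by filling in an input ball. By $(*)$, the extension therefore respects that relation too, and it defines a homomorphism
$$\Psi:\Sz(W;\emptyset)\to\V/\Rel.$$

Finally, $\Psi\Phi$ is the identity because $\ev_-(F_v)=v$. For clear $F$, Lemma~\ref{lem:one}(b) gives $\Phi\Psi[F]=[\varphi_-F]=[F]$, so $\Phi\Psi$ is the identity as well.
\end{proof}

\end{document}
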